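\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\cn}{\cdot\nabla}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Onsager's conjecture for ideal MHD by a local iteration]{Onsager's Conjecture for Ideal Magnetohydrodynamics\\ by a Local Planar Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Giardi and Sz\'ekelyhidi: for every $0\le\gamma<1/3$, the ideal MHD equations have $C^\gamma(\T^3\times\R)$ weak solutions with a nowhere vanishing magnetic field and nonzero magnetic helicity, whose total energy and cross-helicity both change in time. We place a compactly supported planar Euler flow, carrying a passive scalar, in a region where a static helical magnetic field is uniform. The planar flow comes from a convex integration scheme whose steps are explicit local formulas. They involve no mollification, flow map, singular integral or inverse divergence.
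\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equations of ideal incompressible magnetohydrodynamics on $\T^3=(\R/2\pi\mathbb Z)^3$,
\begin{equation}\tag{MHD}\label{mhd}
\begin{cases}
\partial_tv+\ddiv(v\otimes v-B\otimes B)+\nabla p=0,\\
\partial_tB+\ddiv(B\otimes v-v\otimes B)=0,\\
\ddiv v=\ddiv B=0.
\end{cases}
\end{equation}
The unknowns are the velocity $v$, the magnetic field $B$ and the total pressure $p$. Our convention is $(\ddiv(a\otimes b))^i=\partial_j(a^ib^j)$, and weak solutions are distributional solutions on $\T^3\times\R$. Smooth solutions conserve the total energy, the cross-helicity and the magnetic helicity,
\[
\mathcal E=\int_{\T^3}(|v|^2+|B|^2)\dd x,\qquad
\mathcal H^\times=\int_{\T^3}v\cdot B\dd x,\qquad
\mathcal H^{\rm mag}=\int_{\T^3}A\cdot B\dd x .
\]
In the last integral $B$ has zero mean and $A$ is any periodic field with $\curl A=B$.

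We give a new proof of the main theorem of Giardi and Sz\'ekelyhidi \cite[Theorem 1.1]{GS}.

\begin{theorem}[Main Theorem]\label{main}
Let $0\le\gamma<1/3$. Then \eqref{mhd} has a weak solution with $v,B\in C^\gamma(\T^3\times\R)$ such that
\begin{enumerate}
\item[(i)] neither $\mathcal E$ nor $\mathcal H^\times$ is constant in time;
\item[(ii)] $B$ vanishes nowhere, and its spatial mean is zero at all times;
\item[(iii)] $\mathcal H^{\rm mag}$ is a nonzero constant.
\end{enumerate}
\end{theorem}

We deduce it from a statement about the planar Euler equations with a passive scalar,
\begin{equation}\label{planar}
\partial_tu+\ddiv(u\otimes u)+\nabla p=0,\qquad
\partial_t\theta+\ddiv(\theta u)=0,\qquad \ddiv u=0 .
\end{equation}
The essential point is the restriction on the spatial support. We identify $\T^2$ with $[-\pi,\pi]^2$.

\begin{theorem}[Localized planar solutions]\label{local}
Let $0\le\gamma<1/3$. Then \eqref{planar} has a weak solution with $u,\theta\in C^\gamma(\T^2\times\R)$ such that
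\begin{enumerate}
\item[(i)] $u$ and $\theta$ vanish for $x\notin[-3,3]^2$, and also for $t\ge3$;
\item[(ii)] $\theta(\cdot,-3)\not\equiv0$;
\item[(iii)] $|\theta|\le1/2$, and $\int\theta\dd x=0$ at all times.
\end{enumerate}
\end{theorem}

Both theorems are proved in full below. No result from the convex integration literature is assumed.

\begin{remark}[Scope]
Our solutions do not depend on $x_3$, and their magnetic helicity comes from a static part of the field. The construction in \cite{GS} uses no symmetry. It also yields a second, anisotropic theorem \cite[Theorem 1.2]{GS}, with separate exponents $\gamma_v<1/3$ and $\gamma_B<1/2$ for the two fields. We recover that theorem only for $\gamma_B<1/3$; see Remark~\ref{lines}.
\end{remark}

\subsection{Context}
For the Euler equations, $1/3$ is the H\"older threshold for conservation of energy. Conservation above it was proved in \cite{CET}. Failure below it was proved by Isett \cite{Isett} in three dimensions and by Giri and Radu \cite{GR} in two, building on the method of De Lellis and Sz\'ekelyhidi \cite{DS}. For \eqref{mhd}, the quantities $\mathcal E$ and $\mathcal H^\times$ are conserved above the same threshold \cite{CKS}, while every continuous solution conserves $\mathcal H^{\rm mag}$ \cite{KL}. The range of exponents in Theorem~\ref{main} is therefore optimal up to the endpoint.

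\subsection{Overview of the literature}
Non-conservative solutions of \eqref{mhd} of low regularity were constructed in \cite{BBV,FLS1,FLS2}. H\"older continuous ones with nonzero magnetic helicity were found by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}, with exponent $1/200$. Giardi and Sz\'ekelyhidi reached every exponent below $1/5$ in \cite{GS0} and below $1/3$ in \cite{GS}. These three works keep the induction equation exact by deforming the fields with volume-preserving maps.

Bronzi, Lopes Filho and Nussenzveig Lopes \cite{BLN} observed that solutions of \eqref{planar} give solutions of \eqref{mhd}. The work closest to ours is that of Miao, Nie and Ye \cite{MNY}. They take $v=(u,\theta)$ and $B=(0,0,\theta)$ and reach every exponent below $1/3$, but such a field has zero helicity. We use the same ansatz inside a static field, which requires the compact support in Theorem~\ref{local}. Keeping the stress away from the planar magnetic field is also an idea in their two-dimensional construction. Compactly supported H\"older continuous Euler flows in three dimensions go back to Isett and Oh \cite{IO}.

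The outline of our iteration is due to Giri and Radu \cite{GR}. Oscillating profiles separate the waves, a corrector for the linearized equation compensates for the profiles, and the phases follow the corrected velocity. Temporal correctors appear earlier in \cite{BV}, for profiles travelling in space, and in \cite{CL}. That a finite expansion in antiderivatives can replace the Newton iteration of \cite{GR} is pointed out in \cite[Section 2.8]{GS}. Finite parametrices for oscillatory errors are used in \cite{IsettBook,BMNV}. Gevrey bounds are a classical tool, and they also serve to control successive oscillations in \cite{Blowup}.

Our contribution is the embedding in a static field, together with a version of this scheme that is entirely local. Localization is what the embedding needs, and it also removes most of the estimates.

\subsection{AI declaration}
This paper was written by an AI system. It has not been formally verified.

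\subsection{Organization of the paper}
Section~\ref{overview} is an informal guide and is not used in the proofs. Section~\ref{scheme} states the iterative step, which is proved in Sections~\ref{phases}--\ref{closing}. Section~\ref{limit} proves the two theorems. Appendix~\ref{appendix} contains the elementary calculus used for all estimates.

\section{Overview of the Proof}\label{overview}

\subsection{Heuristics on the exponent}
Rescale an approximate solution so that its gradient, its spatial frequency and its frequency along trajectories are of order one. Suppose that its stress has size $\kappa^2\ll1$. Waves of amplitude $\kappa$ and frequency $\lambda$ cancel this stress on average and leave a linear error of size $\kappa/\lambda$. If we measure velocities in units of $\kappa$, the new error is again $\kappa^2$ exactly when $\lambda=\kappa^{-3}$. This accounts for the exponent $1/3$. It also shows that we may leave behind any error of size $\kappa^4$, even up to a factor $\kappa^{-\varepsilon}$.

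We keep track of all derivatives at once, with Gevrey weights $n!^2$. Losing finitely many derivatives then only changes a constant, which the next frequency absorbs. For this reason we never mollify, and the frequencies can grow geometrically.

\subsection{Travelling stripes}
Planar waves with different directions must be given disjoint supports. In \cite{GR} they are switched on at different times, and the corrector contains the nonlocal Leray projection.

We confine the waves instead to thin stripes that travel through the fluid. The unbalanced stress then oscillates in space as well as in time. In complex notation, the linearized operator has principal part $D_t\db$, where $D_t$ is the material derivative and $\db$ the Cauchy--Riemann operator. On travelling stripes both factors can be inverted by division, up to an error that repetition makes as small as we need. The corrector thus stays in the support of its source.

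\subsection{Flowchart of the proof}
\begin{enumerate}
\item \textit{Phases and amplitudes.} Define almost transported phases by a Taylor polynomial in time, and decompose the stress along three directions.
\item \textit{Stripes.} Give the pieces disjoint supports.
\item \textit{Corrector.} Remove the oscillation caused by the stripes. The same lemma adapts the phases to the corrected velocity.
\item \textit{Principal perturbation.} Add the waves and rescale.
\end{enumerate}

\section{Inductive Scheme}\label{scheme}

\subsection{The relaxed system}
We identify $\R^2$ with $\C$, write $x=x_1+ix_2$, and set
\[
\partial=\partial_1-i\partial_2,\qquad \db=\partial_1+i\partial_2,
\]
without the usual factors $1/2$. The gradient of a real function $f$ is then $\db f$, and $\Delta=\partial\db$. For a vector field $u$,
\begin{equation}\label{complex}
\ddiv u=\re\partial u,\qquad u\cn=\tfrac12(u\partial+\bar u\db),\qquad
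\ddiv(u\otimes u)=\tfrac12\partial(u^2)+\tfrac12\db|u|^2 .
\end{equation}
A \emph{subsolution} is a smooth triple $(U,P,S)$ on $\R^2\times\R$, with values $U=(u,\theta)\in\C\times\R$, $P\in\R$ and $S=(R,F)\in\C^2$, such that
\begin{equation}\label{relaxed}
\partial_tu+\tfrac12\partial(u^2)+\db P=\partial R,\qquad
\partial_t\theta+\re\partial(u\theta)=\re\partial F,\qquad \re\partial u=0 .
\end{equation}
We call $S$ the stress. If $S=0$, this is \eqref{planar} with $p=P-|u|^2/2$. The quadratic terms are recorded by
\[
Q(U)=(\tfrac12u^2,u\theta).
\]
A \emph{null stress} is a pair $(\db^2\chi_1,i\db\chi_2)$ with $\chi_1,\chi_2$ real. Adding it to $S$, and adding $\Delta\chi_1$ to $P$, preserves \eqref{relaxed}.

\subsection{Parameters and notation}
Fix an integer $K\ge4$. For a large number $\mu$, set
\begin{equation}\label{parameters}
\kappa=\mu^{-K},\qquad \lambda=\kappa^{-3},\qquad \omega=\mu^3,
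\qquad\text{so that}\quad \omega\le\kappa^{-1}=\kappa^2\lambda .
\end{equation}
Constants $C\ge1$ depend only on $K$ and on finitely many fixed profiles. They never depend on $\mu$, on the stage of the iteration, or on the subsolution. The same holds for all lower bounds imposed on $\mu$.

Given a velocity $u$, let $D_t=\partial_t+u\cn$. Given also frequencies $\Lambda,\nu\ge1$, a \emph{word} of length $n$ is a composition, in any order, of $n$ of the operators
\[
\Lambda^{-1}\partial_1,\qquad \Lambda^{-1}\partial_2,\qquad \nu^{-1}D_t .
\]
We write $f=O_{\Lambda,\nu}(A)$ on an open set if, on that set,
\begin{equation}\label{class}
|Xf|\le C^{n+1}\,n!^2\,A\qquad\text{for all $n\ge0$ and all words $X$ of length $n$}.
\end{equation}
We write $f\preceq_{\Lambda,\nu}A$ if \eqref{class} holds with $C=1$, and we abbreviate $O_{\Lambda,\Lambda}$ to $O_\Lambda$. These bounds become weaker as $\Lambda$, $\nu$ or $A$ increases. For large $\mu$,
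\begin{equation}\label{absorb}
f=O_{\Lambda,\nu}(A)\quad\Longrightarrow\quad f\preceq_{\mu\Lambda,\mu\nu}\mu A .
\end{equation}
Since \eqref{class} is pointwise, it is preserved by sums with boundedly overlapping supports.

A \emph{Gevrey function} is a fixed function $h$ with $|\nabla^nh|\le C^{n+1}n!^2$ for all $n$. Analytic functions are Gevrey near each point. The standard cutoffs built from $e^{-1/s}$ are Gevrey as well.

\begin{lemma}[Class calculus]\label{calculus}
Write $O$ for $O_{\Lambda,\nu}$, taken with respect to $u$.
\begin{enumerate}
\item[(i)] If $f=O(A)$ and $g=O(A')$, then $fg=O(AA')$.
\item[(ii)] If $f=O(A)$, then $\nabla f=O(\Lambda A)$ and $D_tf=O(\nu A)$.
\item[(iii)] Let $y$ be $\R^d$-valued, with $\nabla y=O(\Lambda)$ and $D_ty=O(\nu)$. If $h$ is Gevrey on an open set containing the range of $y$, then $h(y)=O(1)$.
\item[(iv)] If $u'=O(\nu/\Lambda)$ and $f=O(A)$, then $f=O(A)$ also with respect to $u+u'$.
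\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{appendix}. We use (i) and (ii) without comment.

\subsection{Inductive assumptions and iterative proposition}
For $q\ge1$, define frequencies, amplitudes and cubes by
\[
\lambda_q=(\mu\lambda)^q,\qquad \sigma_q=(\mu^3\kappa)^q,\qquad \nu_q=\sigma_q\lambda_q,\qquad
r_q=3-2^{-q},\qquad \mathcal C_q=[-r_q,r_q]^3\subset\R^2\times\R .
\]
At stage $q$ we assume that $(U_q,P_q,S_q)$ is a subsolution with
\begin{gather}
\nabla U_q\preceq\nu_q,\qquad D_tu_q\preceq\sigma_q\nu_q,\qquad S_q\preceq\mu^{-1}\kappa^2\sigma_q^2,\label{ind1}\\
|U_q|\le\tfrac12-\sigma_q,\qquad \supp S_q\subset\mathcal C_q .\label{ind2}
\end{gather}
In \eqref{ind1} the velocity is $u_q$ and the frequencies are $(\lambda_q,\nu_q)$.

\begin{proposition}[The iterative step]\label{step}
Let $K\ge4$ and let $\mu$ be sufficiently large. If $q\ge1$ and a subsolution satisfies \eqref{ind1}--\eqref{ind2} at stage $q$, then there is a subsolution satisfying them at stage $q+1$, with
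\begin{equation}\label{increment}
U_{q+1}-U_q\preceq_{\lambda_{q+1},\nu_{q+1}}\sigma_{q+1}\qquad\text{with respect to }u_{q+1}.
\end{equation}
Moreover, $U_{q+1}-U_q$ and $P_{q+1}-P_q$ are supported in $\mathcal C_{q+1}$, and $\int(\theta_{q+1}-\theta_q)\dd x=0$.
\end{proposition}

\subsection{Reduction to unit scale}
Fix a Gevrey function $H$ with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[0,\infty)$, and put
\[
\rho_q(x,t)=\prod_{s\in\{x_1,x_2,t\}}H\bigl(2^{q+1}(r_q-s)\bigr)\,H\bigl(2^{q+1}(r_q+s)\bigr).
\]
This function equals one on $\mathcal C_q$ and is supported in $\mathcal C_{q+1}$. By \eqref{ind1} and \eqref{ind2}, $D_tx=u_q=O_{\lambda_q,\nu_q}(1)$. Since $2^{q+1}\le\nu_q\le\lambda_q$, Lemma~\ref{calculus}(iii) gives $\rho_q=O_{\lambda_q,\nu_q}(1)$.

Now define
\begin{equation}\label{scaling}
(U,P,S,\rho)(x,t)=(\sigma_q^{-1}U_q,\ \sigma_q^{-2}P_q,\ \sigma_q^{-2}S_q,\ \rho_q)(x/\lambda_q,\,t/\nu_q).
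\end{equation}
Then $(U,P,S)$ is a subsolution, $\rho$ has compact support, and
\begin{equation}\label{unit}
\nabla U,\ D_tu,\ \rho=O_1(1),\qquad S=O_1(\kappa^2/\mu),\qquad \rho=1\ \text{ on }\supp S .
\end{equation}
In Sections~\ref{phases}--\ref{estimates} we use only \eqref{unit}. There $D_t$ and all classes refer to this velocity $u$. No bound on $u$ itself is needed.

\section{Phases and Amplitudes}\label{phases}

\subsection{Phases}
Fix a Gevrey function $\eta$ with compact support in $(-1,1)$ and $\sum_{n\in\mathbb Z}\eta(s-n)^2=1$. Set
\[
\eta_n(t)=\eta(\mu t-n),\qquad E_n=\supp(\rho\eta_n),\qquad \Omega_n=\{(x,t):|\mu t-n|<2\}.
\]
Note that $E_m\subset\Omega_n$ whenever $|m-n|\le1$. With $N=4K$, define
\[
\Phi_n=\sum_{k=0}^{N}\frac{(n/\mu-t)^k}{k!}\,D_t^kx .
\]

\begin{lemma}[Almost transported coordinates]\label{coordinates}
On $\Omega_n$ we have $\nabla(\Phi_n-x)=O_\mu(\mu^{-1})$ and $D_t\Phi_n=O_\mu(\kappa^4)$.
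\end{lemma}

\begin{proof}
On $\Omega_n$ we have $n/\mu-t=O_\mu(\mu^{-1})$. For $k\ge1$, \eqref{unit} gives $\nabla D_t^kx=\nabla D_t^{k-1}u=O_1(1)$. This proves the first bound. When we apply $D_t$ the sum telescopes, and
\[
D_t\Phi_n=\frac{(n/\mu-t)^N}{N!}\,D_t^Nu=O_\mu(\mu^{-N}).\qedhere
\]
\end{proof}

For an index $I=(n,j)$ with $j\in\{1,2,3\}$, put
\[
k_j=e^{2\pi ij/3},\qquad \phi_I=\re(\bar k_j\Phi_n),\qquad \xi_I=i\db\phi_I .
\]
By Lemma~\ref{coordinates},
\begin{equation}\label{phi}
\xi_I=ik_j+O_\mu(\mu^{-1}),\qquad D_t\phi_I=O_\mu(\kappa^4)\qquad\text{on }\Omega_n .
\end{equation}

\subsection{Amplitudes}

\begin{lemma}[Stress decomposition]\label{decomposition}
There are real functions $a_I,b_I=O_\mu(\kappa)$, supported in $E_n$, such that $W_I=(a_I\xi_I,b_I)$ satisfies
\begin{equation}\label{sum}
\sum_IQ(W_I)=-S .
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and work on $\Omega_n$. Define real numbers $\alpha_I,\beta_I$ at each point by
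\[
\sum_j\alpha_I\xi_I^2=-2\kappa^{-2}R,\qquad \sum_j\beta_I\xi_I=-\kappa^{-2}F,\qquad \sum_j\alpha_I=\sum_j\beta_I=1 .
\]
These are barycentric coordinates. Each of the triples $(-k_j^2)_j$ and $(ik_j)_j$ forms an equilateral triangle centered at the origin. Hence $\alpha_I$ and $\beta_I$ are analytic functions of $((\xi_I)_j,\kappa^{-2}S)$ near the point $((ik_j)_j,0)$, where they equal $1/3$. By \eqref{unit} and \eqref{phi}, the arguments differ from that point by $O_\mu(\mu^{-1})$. For large $\mu$, Lemma~\ref{calculus}(iii) therefore shows that
\[
a_I=\kappa\rho\eta_n\,\alpha_I^{1/2},\qquad b_I=\kappa\rho\eta_n\,\beta_I\,\alpha_I^{-1/2}
\]
are $O_\mu(\kappa)$. Finally, $\sum_jQ(W_I)=-\rho^2\eta_n^2S=-\eta_n^2S$. Summing over $n$ gives \eqref{sum}.
\end{proof}

\subsection{Stripes and forcing}
Let $\omega_n=\mu^2$ for even $n$ and $\omega_n=\mu^3$ for odd $n$, and set
\[
y_n=\omega_n(\re\Phi_n+t).
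\]
By Lemma~\ref{coordinates},
\begin{equation}\label{stripe}
\db y_n=\omega_n\bigl(1+O_\mu(\mu^{-1})\bigr),\qquad D_ty_n=\omega_n\bigl(1+O_\mu(\mu^{-1})\bigr)\qquad\text{on }\Omega_n .
\end{equation}
Fix real periodic Gevrey functions $g_0,g_1,g_2,g_3$ with pairwise disjoint supports, such that each $g_j^2$ has mean one. For $I=(n,j)$ define
\[
G_I=g_j(y_n)\,g_0(y_{n+1}).
\]
Then $G_I=O_\omega(1)$ on $\Omega_n\cap\Omega_{n+1}$, by Lemma~\ref{calculus}(iii).

\begin{lemma}[Separation]\label{separation}
The supports of the functions $G_IW_I$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The indices $(n,j)$ and $(n,j')$, with $j\ne j'$, are separated by the factors $g_j(y_n)$ and $g_{j'}(y_n)$. The indices $(n,j)$ and $(n+1,j')$ are separated by $g_0(y_{n+1})$ and $g_{j'}(y_{n+1})$. If $|n-n'|\ge2$, then $E_n\cap E_{n'}=\emptyset$.
\end{proof}

The price of this separation is an oscillating stress of the following type. A \emph{pattern of size $A$ on $E_n$} is a sum of at most $C$ terms
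\begin{equation}\label{pattern}
h(y_m)\,T,\qquad m\in\{n,n+1\},\qquad T=O_{\omega_m/\mu}(A),\qquad \supp T\subset E_n,
\end{equation}
where each $h$ is a real periodic Gevrey function of mean zero. A pattern of size $A$ is $O_\omega(A)$. Since $\omega_m/\mu\ge\mu$, patterns of a given size are preserved by complex conjugation and by multiplication with functions that are $O_\mu(1)$ near $E_n$.

\begin{lemma}[The forcing]\label{forcing}
We have $S+\sum_IG_I^2Q(W_I)=\sum_nf_n$, where $f_n$ is a pattern of size $\kappa^2$ on $E_n$.
\end{lemma}

\begin{proof}
By \eqref{sum} we may take $f_n=\sum_j(G_I^2-1)Q(W_I)$, and $Q(W_I)=O_\mu(\kappa^2)$. If $n$ is even, write
\[
G_I^2-1=\bigl(g_j^2(y_n)-1\bigr)+\bigl(g_0^2(y_{n+1})-1\bigr)\,g_j^2(y_n).
\]
Here $g_j^2(y_n)=O_{\mu^2}(1)$ and $\mu^2=\omega_{n+1}/\mu$. Both terms therefore have the form \eqref{pattern} after multiplication by $Q(W_I)$. If $n$ is odd, exchange the roles of the two factors of $G_I$.
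\end{proof}

\section{The Complete Perturbation}\label{perturbation}

\subsection{Potentials}
Every perturbation will be derived from a potential $Z=(Y,Y')$ with values in $\C^2$, through
\[
\mathcal DZ=\bigl(\tfrac12(\partial\db Y-\db^2\bar Y),\ \re\Delta Y'\bigr).
\]
The next identity gives the new stress explicitly. It is the reason no inverse divergence is needed.

\begin{lemma}[Linearization]\label{linearization}
Let $(U,P,S)$ be any subsolution and let $Z$ be smooth. There is a function $P'$, supported in $\supp Z$, such that
\[
\bigl(U+\mathcal DZ,\ P+P',\ S+\mathcal L_UZ+Q(\mathcal DZ)\bigr)
\]
is a subsolution. Here
\[
\mathcal L_UZ=(\partial_t+u\cn)\db Z+\mathcal B_UZ,
\]
and $\mathcal B_UZ$ is a fixed real-bilinear expression in $(\nabla U,\nabla^2u)$ and $(Z,\nabla Z)$.
\end{lemma}

\begin{proof}
Write $\mathcal DZ=(u',\theta')$, $\Psi=\im\partial Y$ and $V=\db Y'$. Then
\[
u'=i\db\Psi=\partial\db Y-\db\re\partial Y,\qquad \theta'=\re\partial V .
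\]
In particular $\re\partial u'=0$. It follows that $U+\mathcal DZ$ solves \eqref{relaxed} with pressure $P+\partial_t\re\partial Y$ and stress
\[
S+Q(\mathcal DZ)+\bigl(\partial_t\db Y+uu',\ \partial_tV+u\theta'+u'\theta\bigr).
\]
By the formula for $u\cn$ in \eqref{complex} and the product rule,
\begin{align*}
\partial_t\db Y+uu'
&=D_t\db Y-\tfrac12(\bar u\,\db^2Y+u\,\db^2\bar Y)\\
&=D_t\db Y+\db\bar u\,\db Y+\db u\,\db\bar Y+\tfrac12(Y\db^2\bar u+\bar Y\db^2u)-\db^2\re(\bar uY),\\
\partial_tV+u\theta'+u'\theta
&=D_tV+\tfrac12(u\,\db\bar V-\bar u\,\db V)+i\theta\,\db\Psi\\
&=D_tV+\tfrac12(V\db\bar u-\bar V\db u)-i\Psi\,\db\theta+i\db\bigl(\im(u\bar V)+\theta\Psi\bigr).
\end{align*}
The final terms of the two identities form a null stress, which we discard. The other terms define $\mathcal L_UZ$.
\end{proof}

\subsection{Construction of the corrector}

\begin{lemma}[Local corrector]\label{corrector}
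Let $\mathcal L=D_t\db+\mathcal B$, where $\mathcal B$ is a real-linear spatial differential operator of order at most one with coefficients $O_\mu(1)$. For every pattern $f$ of size $\kappa^2$ on $E_n$, there is a function $Z$ supported in $E_n$ such that $\nabla^2Z$ is a pattern of size $\kappa^2$ on $E_n$ and
\[
\mathcal LZ+f=O_\omega(\kappa^4).
\]
\end{lemma}

\begin{proof}
Consider one term $h(y_m)T$ of a pattern of size $A$. Let $h_2$ be the periodic function of mean zero with $h_2''=h$, and set
\[
Z_0=-h_2(y_m)\,T_0,\qquad T_0=\frac{T}{D_ty_m\,\db y_m}.
\]
By \eqref{stripe} and Lemma~\ref{calculus}(iii), $T_0=O_{\omega_m/\mu}(A\omega_m^{-2})$. Apply $\partial_1$, $\partial_2$ or $D_t$ to a term of the form \eqref{pattern}. If the derivative falls on the profile, the size is multiplied by $\omega_m$ and the profile still has mean zero. If it falls on the coefficient, the size is multiplied by $\omega_m/\mu$.

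Hence $\nabla^2Z_0$ is a pattern of size $A$, and $\mathcal BZ_0$ is a pattern of size $A/\omega_m\le A/\mu$. In $D_t\db Z_0$, the term in which both derivatives fall on the profile equals $-h(y_m)T$. The other terms form a pattern of size $A/\mu$. So $\mathcal LZ_0+h(y_m)T$ is a pattern of size $A/\mu$.

Apply this to each term of $f$, then to each term of the remainder, and so on, for $2K$ rounds. Let $Z$ be the sum of all the potentials obtained. The last remainder has size $\kappa^2\mu^{-2K}=\kappa^4$. The number of terms, the profiles and the constants depend only on $K$.
\end{proof}

By \eqref{unit}, the lemma applies to $\mathcal L_U$. Let $Z_n$ be the potential it assigns to $f_n$, and put
\[
Z^{\rm c}=\sum_nZ_n,\qquad U^{\rm c}=(u^{\rm c},\theta^{\rm c})=\mathcal DZ^{\rm c},\qquad
\tilde U=U+U^{\rm c},\qquad \tilde D_t=D_t+u^{\rm c}\cn .
\]
Then
\begin{equation}\label{corrbounds}
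U^{\rm c}=O_\omega(\kappa^2),\qquad S^{\rm res}:=\mathcal L_UZ^{\rm c}+\sum_nf_n=O_\omega(\kappa^4).
\end{equation}
Moreover $u^{\rm c}=\sum_nu^{\rm c}_n$, where $u^{\rm c}_n$ is a pattern of size $\kappa^2$ on $E_n$.

\subsection{Construction of the principal perturbation}
The waves must follow the corrected velocity, so we first adjust their phases.

\begin{lemma}[Corrected phases]\label{corrected}
For each $I=(n,j)$ there is a real function $\psi_I$ such that, on the slab $|\mu t-n|<1$,
\begin{equation}\label{psi}
\db\psi_I=-i\lambda\xi_I+O_\omega(\kappa^2\lambda),\qquad \tilde D_t\psi_I=O_\omega(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
On this slab, $u^{\rm c}\cn\phi_I=\sum_{|m-n|\le1}u^{\rm c}_m\cn\phi_I$. Each summand is a real pattern of size $\kappa^2$ on $E_m\subset\Omega_n$. Apply Lemma~\ref{corrector} to the three summands with $\mathcal B=0$. Let $Z$ be the sum of the three potentials, and put $\phi'=\re\db Z$. Then
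\[
\nabla\phi'=O_\omega(\kappa^2),\qquad D_t\phi'+u^{\rm c}\cn\phi_I=O_\omega(\kappa^4).
\]
Together with \eqref{phi} and \eqref{corrbounds}, this gives
\[
\tilde D_t(\phi_I+\phi')=D_t\phi_I+(D_t\phi'+u^{\rm c}\cn\phi_I)+u^{\rm c}\cn\phi'=O_\omega(\kappa^4).
\]
Take $\psi_I=\lambda(\phi_I+\phi')$, and recall that $\db\phi_I=-i\xi_I$ and $\lambda\kappa^4=\kappa$.
\end{proof}

The principal perturbation is $U^{\rm p}=\mathcal DZ^{\rm p}$, where
\begin{equation}\label{principal}
Z^{\rm p}=\sum_IZ_I^{\rm p},\qquad Z_I^{\rm p}=-\frac{\sqrt2}{\lambda^2|\xi_I|^2}\,G_IW_I\cos\psi_I .
\end{equation}

\subsection{Definition of the new stress}
The square of a wave has a second harmonic, which we will cancel with the null stress
\[
S^0=\sum_I\Bigl(\db^2\Bigl[\frac{G_I^2a_I^2}{8\lambda^2}\cos2\psi_I\Bigr],\ \ i\db\Bigl[\frac{G_I^2a_Ib_I}{2\lambda}\sin2\psi_I\Bigr]\Bigr).
\]
Apply Lemma~\ref{linearization} first at $U$ with $Z^{\rm c}$, then at $\tilde U$ with $Z^{\rm p}$, and subtract $S^0$. We obtain a subsolution $(U^+,P^+,S^+)$ with
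\[
U^+=U+U^{\rm c}+U^{\rm p},\qquad
S^+=S+\mathcal L_UZ^{\rm c}+Q(U^{\rm c})+\mathcal L_{\tilde U}Z^{\rm p}+Q(U^{\rm p})-S^0 .
\]
By Lemma~\ref{forcing} and the definition of $S^{\rm res}$,
\begin{equation}\label{newstress}
S^+=S^{\rm res}+Q(U^{\rm c})+\mathcal L_{\tilde U}Z^{\rm p}+S^{\rm osc},\qquad
S^{\rm osc}=Q(U^{\rm p})-\sum_IG_I^2Q(W_I)-S^0 .
\end{equation}
The functions $U^+-U$, $P^+-P$ and $S^+$ are all supported in $\supp\rho$.

\section{Estimates: Fields and Stresses}\label{estimates}

Write $O_*$ for $O_{\lambda,\kappa\lambda}$. By \eqref{parameters}, every $O_\omega$ bound is also an $O_*$ bound. A \emph{wave of size $A$} is a sum of at most $C$ terms $T\,e(\psi_I)$. Here $I=(n,j)$ is fixed, $e(s)$ is $\cos ks$ or $\sin ks$ with $k\in\{1,2\}$, and $T=O_\omega(A)$ is supported in $E_n$.

\begin{lemma}[Derivatives of waves]\label{waves}
Let $w=T\,e(\psi_I)$ be a wave of size $A$.
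\begin{enumerate}
\item[(i)] We have $w=O_*(A)$.
\item[(ii)] The function $\tilde D_tw$ is a wave of size $\omega A$.
\item[(iii)] Up to waves of size $\kappa^2\lambda A$,
\[
\db w=-i\lambda\xi_I\,T\,e'(\psi_I),\qquad \partial w=i\lambda\bar\xi_I\,T\,e'(\psi_I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi}, $\nabla\psi_I=O_\omega(\lambda)$ and $D_t\psi_I=\tilde D_t\psi_I-u^{\rm c}\cn\psi_I=O_\omega(\kappa^2\lambda)$. So (i) follows from Lemma~\ref{calculus}(iii). Parts (ii) and (iii) follow from \eqref{psi} and the product rule, because $\tilde D_tT$ and $\nabla T$ are $O_\omega(\omega A)$ and $\omega\le\kappa^2\lambda$.
\end{proof}

\begin{proposition}[Field and stress bounds]\label{bounds}
We have $U^+-U=O_*(\kappa)$ and $S^+=O_*(\mu^3\kappa^4)$.
\end{proposition}

\begin{proof}
\emph{1. The fields.}
Applying Lemma~\ref{waves}(iii) twice, we find that for $w=T\cos\psi_I$ of size $A$,
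\begin{equation}\label{second}
\partial\db w=-\lambda^2|\xi_I|^2w+O_*(\kappa^2\lambda^2A),\qquad
\db^2w=\lambda^2\xi_I^2w+O_*(\kappa^2\lambda^2A).
\end{equation}
Each $Z_I^{\rm p}$ is a wave of size $\kappa/\lambda^2$. Let $Y$ be its first component. By \eqref{second}, both $\partial\db Y$ and $-\db^2\bar Y$ equal $\sqrt2\,G_Ia_I\xi_I\cos\psi_I+O_*(\kappa^3)$. The first formula in \eqref{second} also handles the second component. Thus
\begin{equation}\label{leading}
U^{\rm p}=\sqrt2\sum_IG_IW_I\cos\psi_I+O_*(\kappa^3).
\end{equation}
With \eqref{corrbounds}, this gives $U^+-U=O_*(\kappa)$.

\emph{2. The corrector terms.}
By \eqref{corrbounds}, $S^{\rm res}+Q(U^{\rm c})=O_\omega(\kappa^4)$.

\emph{3. The linear term.}
By Lemma~\ref{waves}(iii), $Z_I^{\rm p}$ and $\nabla Z_I^{\rm p}$ are waves of size $\kappa/\lambda=\kappa^4$. Lemma~\ref{waves}(i),(ii) then gives $\tilde D_t\db Z^{\rm p}=O_*(\omega\kappa^4)$. The coefficients of $\mathcal B_{\tilde U}$ are $O_\omega(1)$, by \eqref{unit}, \eqref{corrbounds} and $\omega\kappa\le1$. Hence $\mathcal L_{\tilde U}Z^{\rm p}=O_*(\omega\kappa^4)$.

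\emph{4. The oscillation term.}
By Lemma~\ref{separation}, the sum in \eqref{leading} produces no cross terms in $Q$. Therefore
\[
Q(U^{\rm p})=\sum_IG_I^2Q(W_I)(1+\cos2\psi_I)+O_*(\kappa^4).
\]
On the other hand, Lemma~\ref{waves}(iii) gives
\[
S^0=\sum_IG_I^2\bigl(\tfrac12a_I^2\xi_I^2,\ a_Ib_I\xi_I\bigr)\cos2\psi_I+O_*(\kappa^4).
\]
The pair in parentheses is $Q(W_I)$, so $S^{\rm osc}=O_*(\kappa^4)$. Inserting Steps 2--4 in \eqref{newstress} proves the stress bound.
\end{proof}

\section{Closing the Iteration}\label{closing}

\begin{proof}[Proof of Proposition~\ref{step}]
\emph{1. The new material derivative.}
Let $u'=u^+-u$ and $D_t^+=D_t+u'\cn$. Since $u'=O_*(\kappa)$, Lemma~\ref{calculus}(iv) shows that all our $O_*$ bounds hold with respect to $u^+$ as well. We have
\[
\nabla U^+=\nabla U+\nabla(U^+-U),\qquad D_t^+u^+=D_tu+u'\cn u+D_t^+u' .
\]
By \eqref{unit}, Proposition~\ref{bounds} and $\kappa^2\lambda\ge1$, it follows that, with respect to $u^+$,
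\[
U^+-U=O_*(\kappa),\qquad \nabla U^+=O_*(\kappa\lambda),\qquad
D_t^+u^+=O_*(\kappa^2\lambda),\qquad S^+=O_*(\mu^3\kappa^4).
\]

\emph{2. Absorbing the constants.}
Recall that $\lambda_1=\mu\lambda$, $\sigma_1=\mu^3\kappa$ and $\nu_1=\mu^4\kappa\lambda$. For large $\mu$, \eqref{absorb} gives the following bounds at frequencies $(\lambda_1,\nu_1)$:
\[
U^+-U\preceq\sigma_1,\qquad \nabla U^+\preceq\nu_1,\qquad D_t^+u^+\preceq\sigma_1\nu_1,\qquad
S^+\preceq\mu^4\kappa^4\le\mu^{-1}\kappa^2\sigma_1^2 .
\]
Define $(U_{q+1},P_{q+1},S_{q+1})$ from $(U^+,P^+,S^+)$ by undoing the scaling \eqref{scaling}. The sequences $\lambda_q,\sigma_q,\nu_q$ are geometric. So the last display becomes \eqref{increment} together with \eqref{ind1} at stage $q+1$.

\emph{3. Size and support.}
Since $2\sigma_{q+1}\le\sigma_q$, we have $|U_{q+1}|\le\frac12-\sigma_q+\sigma_{q+1}\le\frac12-\sigma_{q+1}$. The increments and the new stress are supported in $\supp\rho_q\subset\mathcal C_{q+1}$. Finally, $\theta_{q+1}-\theta_q$ is the Laplacian of a compactly supported function, so its integral is zero.
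\end{proof}

\section{Initialization and Passage to the Limit}\label{limit}

\subsection{The planar solution}

\begin{proof}[Proof of Theorem~\ref{local}]
Choose $K\ge4$ with $\gamma<(K-3)/(3K+1)$, and then take $\mu$ large.

\emph{1. The initial iterate.}
Let $\zeta(x)=H(1-|x|^2)$ and $\varepsilon=\mu^{-2}\kappa^2\sigma_1^2$, and set
\[
u_1=0,\qquad P_1=R_1=0,\qquad \theta_1=\varepsilon H(-t)\,\partial_1\zeta(x),\qquad F_1=-\varepsilon H'(-t)\,\zeta(x).
\]
This is a subsolution, and its stress is supported in $\{|x|\le\sqrt2,\ 0\le t\le1\}\subset\mathcal C_1$. The functions $\theta_1$, $\nabla\theta_1$ and $F_1$ are $O_1(\varepsilon)$. Hence \eqref{absorb} gives \eqref{ind1} and \eqref{ind2} for $q=1$. Proposition~\ref{step} now produces a sequence $(U_q,P_q,S_q)$. All its terms vanish for $x\notin[-3,3]^2$, so we may regard them as functions on $\T^2\times\R$.

\emph{2. Convergence.}
Write $\partial_t=D_t-u_{q+1}\cn$ and use $|u_{q+1}|\le1$ and $\nu_{q+1}\le\lambda_{q+1}$. Then \eqref{increment} yields
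\[
|U_{q+1}-U_q|\le\sigma_{q+1},\qquad |\nabla_{x,t}(U_{q+1}-U_q)|\le C\sigma_{q+1}\lambda_{q+1}.
\]
By interpolation,
\[
\|U_{q+1}-U_q\|_{C^\gamma(\T^2\times\R)}\le C\sigma_{q+1}\lambda_{q+1}^\gamma=C\mu^{-(q+1)(K-3-\gamma(3K+1))}.
\]
This is summable, so $U_q$ converges in $C^\gamma(\T^2\times\R)$ to a limit $(u,\theta)$. By \eqref{ind1}, $S_q\to0$ uniformly. Applying $\re\partial$ to the first equation in \eqref{relaxed} gives
\[
\Delta P_q=\re\partial^2\bigl(R_q-\tfrac12u_q^2\bigr).
\]
Thus $P_q$ minus its spatial mean converges in $L^2(\T^2)$, uniformly in time. Passing to the limit in \eqref{relaxed}, we see that $(u,\theta)$ solves \eqref{planar} weakly.

\emph{3. Properties of the limit.}
All increments are supported in $(-3,3)^3$. So $(u,\theta)=(0,\theta_1)$ outside this cube, which gives (i) and (ii). Part (iii) holds for every $\theta_q$ and hence for $\theta$.
\end{proof}

\subsection{The magnetic field and the conserved quantities}

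\begin{proof}[Proof of Theorem~\ref{main}]
\emph{1. A static helical field.}
Choose a smooth simple closed curve $\Gamma=(\Gamma_2,\Gamma_3)\colon\R/2\pi\mathbb Z\to\R^2$ such that $\Gamma'$ never vanishes and
\[
\Gamma(s)=(0,s)\qquad\text{for }|s|\le3 .
\]
For instance, take a letter D with rounded corners. The signed area $\mathsf a$ enclosed by $\Gamma$ is nonzero. On $\T^3$ put
\[
A^0=\bigl(0,\Gamma_3(x_1),-\Gamma_2(x_1)\bigr),\qquad B^0=\curl A^0=\bigl(0,\Gamma_2'(x_1),\Gamma_3'(x_1)\bigr).
\]
This field has zero mean and no zeros. It satisfies $B^0\cn B^0=0$, and it equals $e_3$ for $|x_1|\le3$. Moreover,
\[
\int_{\T^3}A^0\cdot B^0\dd x=4\pi^2\int_{-\pi}^{\pi}(\Gamma_3\Gamma_2'-\Gamma_2\Gamma_3')\dd s=-8\pi^2\mathsf a .
\]

\emph{2. The equations.}
Take $(u,\theta,p)$ from Theorem~\ref{local}, viewed as functions on $\T^3\times\R$ that do not depend on $x_3$. Set
\[
v=(u,\theta),\qquad B=B^0+\theta e_3 .
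\]
Both fields are divergence free and belong to $C^\gamma(\T^3\times\R)$. Since $B^0=e_3$ on the support of $v$,
\[
B\otimes B=B^0\otimes B^0+(2\theta+\theta^2)\,e_3\otimes e_3,\qquad
B\otimes v-v\otimes B=(1+\theta)(e_3\otimes v-v\otimes e_3).
\]
The first tensor has zero divergence, so the momentum equation is exactly \eqref{planar}. The second has divergence $\ddiv(\theta u)e_3$, so the induction equation is the equation for $\theta$. Thus $(v,B,p)$ solves \eqref{mhd}.

\emph{3. The magnetic field.}
For $|x_1|\le3$ we have $B=(1+\theta)e_3$ with $|\theta|\le1/2$. Elsewhere $B=B^0$. So $B$ vanishes nowhere. Its mean is zero because $B^0$ and $\theta$ have zero mean. The horizontal field $A^1=(-\partial_2,\partial_1,0)\Delta^{-1}\theta$ satisfies $\curl A^1=\theta e_3$. Using the potential $A^0+A^1$ and integrating by parts once, we get
\[
\mathcal H^{\rm mag}=\int A^0\cdot B^0\dd x+2\int\theta\,A^0\cdot e_3\dd x+\int\theta\,A^1\cdot e_3\dd x=-8\pi^2\mathsf a\ne0 .
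\]
Indeed, $A^1\cdot e_3=0$ everywhere, and $A^0\cdot e_3=-\Gamma_2(x_1)=0$ on the support of $\theta$.

\emph{4. Energy and cross-helicity.}
Using $\int\theta\dd x=0$ once more,
\[
\mathcal E(t)=\int_{\T^3}\bigl(|B^0|^2+|u|^2+2\theta^2\bigr)\dd x,\qquad \mathcal H^\times(t)=\int_{\T^3}\theta^2\dd x .
\]
By Theorem~\ref{local}(i),(ii), $\mathcal E(-3)>\mathcal E(3)$ and $\mathcal H^\times(-3)>0=\mathcal H^\times(3)$.
\end{proof}

\begin{remark}[Helicity and field lines]\label{lines}
Multiplying $\Gamma_2$ by a nonzero constant gives any prescribed nonzero value of $\mathcal H^{\rm mag}$. Also, $v$ and $B$ are constant along every magnetic field line. Indeed, $x_1$ is constant on such a line. If $|x_1|\le3$ the line is vertical, and otherwise $v=0$ and $B=B^0(x_1)$ on it. The conclusions of \cite[Theorem 1.2]{GS} therefore hold for our solutions when $\gamma_v,\gamma_B<1/3$.
\end{remark}

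\appendix
\section{Class Calculus}\label{appendix}

For a finite family $\mathcal X$ of smooth vector fields on an open subset of a Euclidean space, let $\mathcal G(\mathcal X;C,A)$ be the set of functions satisfying \eqref{class} for all words in $\mathcal X$.

\begin{lemma}[Change of vector fields]\label{change}
Let $\mathcal X$ have $m$ elements. Suppose that each field in a family $\mathcal Y$ has the form $\sum_{X\in\mathcal X}c_XX$ with $c_X\in\mathcal G(\mathcal X;C,1)$. Then $\mathcal G(\mathcal X;C,A)\subset\mathcal G(\mathcal Y;4mC^2,A)$.
\end{lemma}

\begin{proof}
A word of length $n$ in $\mathcal Y$, applied to $f$, is a sum of $m^n$ expressions $(c_1X_1)\cdots(c_nX_n)f$. Expand one of them by the product rule. Each $X_i$ falls on one of the factors to its right.

Suppose that $f,c_1,\dots,c_n$ receive $n_0,n_1,\dots,n_n$ derivatives, so that $\sum_in_i=n$. At most $n!/\prod_in_i!$ terms have this distribution, and each is bounded by $C^{2n+1}A\prod_in_i!^2$. Since $\prod_in_i!\le n!$, together they contribute at most $C^{2n+1}n!^2A$. There are $\binom{2n}{n}\le4^n$ distributions. The total is therefore at most $(4m)^nC^{2n+1}n!^2A$.
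\end{proof}

\begin{proof}[Proof of Lemma~\ref{calculus}]
Let $\mathcal X=\{\Lambda^{-1}\partial_1,\Lambda^{-1}\partial_2,\nu^{-1}D_t\}$. Part (i) follows from the product rule and the inequality
\[
\sum_{k=0}^n\binom nk k!^2(n-k)!^2\le(n+1)\,n!^2 .
\]
Part (ii) follows from $(n+1)!^2\le4^nn!^2$. For (iv), apply Lemma~\ref{change}, noting that
\[
\nu^{-1}(D_t+u'\cn)=\nu^{-1}D_t+(\Lambda u'/\nu)\cdot\Lambda^{-1}\nabla .
\]

For (iii), let $z\in\R^d$ be the argument of $h$. Work in the variables $(x,t,z)$, with the family $\mathcal X\cup\{\partial_{z_1},\dots,\partial_{z_d}\}$. A function of $(x,t)$ alone is annihilated by every word containing some $\partial_{z_k}$. A function of $z$ alone is annihilated by every word containing a field of $\mathcal X$. Hence $h(z)$ and the functions $Xy_k$, for $X\in\mathcal X$, satisfy \eqref{class} with $A=1$ for the enlarged family. Lemma~\ref{change} then gives \eqref{class} for $h$ and the fields
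\[
\hat X=X+\sum_k(Xy_k)\,\partial_{z_k},\qquad X\in\mathcal X .
\]
By the chain rule, $X_1\cdots X_n[h(y)]$ is the restriction of $\hat X_1\cdots\hat X_nh$ to the graph $z=y(x,t)$. This proves (iii).
\end{proof}

\end{document}
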